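\documentclass[prl]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{Threshold Effects on Non-degenerate Neutrinos with High-scale Mixing Unification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The hypothesis that the lepton mixing matrix equals the CKM matrix at the
seesaw scale is now regarded as excluded in the MSSM. We prove that the
slepton threshold effects proposed for its original version cannot rescue it.
We then show that one tree-level threshold, from a heavy vector-like lepton
doublet, makes the hypothesis viable without quasi-degenerate neutrinos. With
the CKM phase as the only phase, four real parameters place all six
oscillation parameters inside the $1\sigma$ intervals of a current global fit.
The solution has $\delta\simeq220^\circ$, $m_1\simeq11$ meV and
$m_{\beta\beta}\simeq10$ meV.
\end{abstract}
\maketitle

Any theory that unifies quarks with leptons has to explain why their mixing
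angles are so different. Mohapatra, Parida and Rajasekaran proposed that the
two mixing matrices are equal at the seesaw scale $M_R$ \cite{mpr1}. The lepton
angles are then magnified by renormalization group (RG) evolution
\cite{balaji}, provided the neutrinos have the same CP parity and a common mass
of at least $0.15$ eV. The solar mass splitting came out too large, and in
Ref.~\cite{mpr2} the same authors used slepton threshold effects to reduce it.
CP phases were included in Refs.~\cite{agar,haba}, and the measured
$\theta_{13}$ was addressed in Refs.~\cite{haba,abbas}. All of these solutions
need quasi-degenerate masses. The most recent analysis, by Panchal, Rajasekaran
and Srivastava \cite{panchal}, finds numerically that no solution survives in
the MSSM. Without Majorana phases the three angles cannot be fitted. With them,
the mass splittings cannot be reconciled with the limit from neutrinoless
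double beta decay.

This leaves open whether the data reject mixing unification itself or only the
corrections that have been applied to it. In this report we show that the
hypothesis survives. First, an exact identity rules out the mechanism of
Ref.~\cite{mpr2} from oscillation data alone. Second, we identify a threshold
effect that can be large and derive the sum rule that it leaves intact. Third,
and this is the main result, we give a four-parameter solution that agrees with
the six oscillation parameters of NuFIT 7.0 \cite{nufit}. Its lightest mass is
more than ten times below the range of Ref.~\cite{mpr1}. Unless stated
otherwise we use the ``ATM-IC23'' variant of that fit. All our numbers follow
by direct arithmetic from the displayed formulas.

In the flavor basis we write the weak-scale mass matrix as
$M=U\,{\rm diag}(m_1,m_2,m_3)\,U^T$, where $U$ is the PMNS matrix with all its
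phases. (This $M$ is the complex conjugate of the matrix in the Lagrangian.)
Mixing unification is the boundary condition
\begin{equation}
M^0=V\,{\rm diag}(\mu_1,\mu_2,\mu_3)\,V^T \label{bc}
\end{equation}
at $M_R$, where $V$ is the CKM matrix. For both $U$ and $V$ we use the standard
parametrization
\begin{equation}
\begin{pmatrix}
c_{12}c_{13}&s_{12}c_{13}&s_{13}e^{-i\delta}\\
-s_{12}c_{23}-c_{12}s_{23}s_{13}e^{i\delta}&
c_{12}c_{23}-s_{12}s_{23}s_{13}e^{i\delta}&s_{23}c_{13}\\
s_{12}s_{23}-c_{12}c_{23}s_{13}e^{i\delta}&
-c_{12}s_{23}-s_{12}c_{23}s_{13}e^{i\delta}&c_{23}c_{13}
\end{pmatrix}, \label{par}
\end{equation}
and the parameters of $V$ carry a superscript $0$. The high-scale Majorana
phases are the relative phases of the $\mu_i$.

As in Ref.~\cite{mpr2}, we assume that the corrections below $M_R$ conserve the
three lepton numbers. The six entries of $M^0$ carry different lepton numbers
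and cannot mix. Hence, to first order in the neutrino mass operator and to all
orders in the other couplings,
\begin{equation}
M_{\alpha\beta}=k_{\alpha\beta}M^0_{\alpha\beta}\qquad
(\alpha,\beta=e,\mu,\tau;\ \text{no sum}). \label{k}
\end{equation}
One-loop RG evolution gives $k_{\alpha\beta}=d_\alpha d_\beta$ \cite{rg}, and
slepton loops multiply this by $1+T_\alpha+T_\beta$ \cite{thr}. A factor common
to all entries will be absorbed in the $\mu_i$.

Consider first a real $V$, as in Refs.~\cite{mpr1,mpr2,abbas}, and define
$P_\alpha=V_{\alpha1}V_{\alpha2}V_{\alpha3}$. For any $\mu_i$,
\begin{equation}
P_e\,M^0_{\mu\tau}+P_\mu\,M^0_{e\tau}+P_\tau\,M^0_{e\mu}=0 . \label{id}
\end{equation}
Indeed, the coefficient of $\mu_i$ on the left is
$V_{ei}V_{\mu i}V_{\tau i}\sum_\alpha V_{\alpha j}V_{\alpha l}$, where $j$ and
$l$ are the other two indices, and the sum vanishes by orthogonality. Take
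$0.22\le s^0_{12}\le0.23$, $s^0_{23}\le0.045$, $s^0_{13}\le0.1\,s^0_{23}$ and
$\delta^0=0$ or $\pi$. This covers the measured quark angles and the inputs of
those papers. Equation (\ref{par}) gives
$|V_{\mu1}V_{\mu2}|\ge0.997\,s^0_{12}c^0_{12}$,
$|V_{\tau1}|\le s^0_{23}(s^0_{12}+0.1c^0_{12})$ and
$|V_{\tau2}|\le s^0_{23}(c^0_{12}+0.1s^0_{12})$. It follows that
$|P_e/P_\mu|<0.101$ and $|P_\tau/P_\mu|<0.067$. Combining Eqs.~(\ref{k}) and
(\ref{id}),
\begin{equation}
|M_{e\tau}|\le\eta\,\bigl(0.101\,|M_{\mu\tau}|+0.067\,|M_{e\mu}|\bigr),\qquad
\eta=\max\left(\left|\frac{k_{e\tau}}{k_{\mu\tau}}\right|,
\left|\frac{k_{e\tau}}{k_{e\mu}}\right|\right). \label{ineq}
\end{equation}

For neutrinos of the same CP parity $U$ can be taken real, and for
$\alpha\ne\beta$
\begin{equation}
M_{\alpha\beta}=(m_3-m_1)\,(U_{\alpha3}U_{\beta3}+\kappa\,U_{\alpha2}U_{\beta2}),
\qquad
\kappa=\frac{\Delta m^2_{21}}{\Delta m^2_{31}}\,\frac{m_3+m_1}{m_2+m_1}.
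\label{kap}
\end{equation}
For either mass ordering, the $3\sigma$ ranges \cite{nufit} lie within
$0.0206\le s^2_{13}\le0.0241$, $0.441\le s^2_{23}\le0.587$,
$\Delta m^2_{21}\le7.67\times10^{-5}$ eV$^2$ and
$2.38\le|\Delta m^2_{31}|/(10^{-3}\,{\rm eV}^2)\le2.58$. If the lightest mass
exceeds $0.05$ eV, then $|\kappa|<0.04$. Since
$|U_{\alpha2}U_{\beta2}|\le1/2$, we obtain, in units of $|m_3-m_1|$,
\begin{align}
|M_{e\tau}|&\ge s_{13}c_{13}c_{23}-0.02>0.071,\nonumber\\
|M_{\mu\tau}|&\le c_{13}^2s_{23}c_{23}+0.02<0.51,\\
|M_{e\mu}|&\le s_{13}c_{13}s_{23}+0.02<0.138.\nonumber
\end{align}
Equation (\ref{ineq}) therefore requires
\begin{equation}
\eta>1.16 . \label{nogo}
\end{equation}
In the MSSM the two ratios in $\eta$ are $1+T_e-T_\mu$, up to the tiny effect
of the muon Yukawa coupling, and $(d_\tau/d_\mu)(1+T_\tau-T_\mu)$ with
$d_\tau\le d_\mu$. The $T_\alpha$ are of order $g^2/32\pi^2\sim10^{-3}$, two
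orders of magnitude too small. The model of Ref.~\cite{mpr2} is thus excluded
for every $M_R$, every $\tan\beta$ and every perturbative flavor-diagonal
slepton correction. No upper limit on the neutrino mass has been used.

The agreement reported earlier arose because the thresholds were added to the
mass splittings while the angles were held fixed. For $T_\mu=T_\tau$ and small
$\theta_{13}$, first-order perturbation theory gives
$|\Delta\theta_{12}|=\frac12\tan2\theta_{12}\,
|(\Delta m^2_{21})_{\rm th}|/\Delta m^2_{21}$. A large relative change of the
splitting is therefore accompanied by a large change of the angle. The
published tables confirm this, and they also test Eq.~(\ref{id}). With the
angles in the first column of Table I of Ref.~\cite{mpr2}, Eqs.~(\ref{id}) and
(\ref{kap}) demand $\kappa\simeq0.13$. The splittings listed there give $0.12$
before the threshold correction and $0.06$ after it. For the first column of
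Table II of Ref.~\cite{abbas} the three numbers are $0.14$, $0.14$ and $0.03$.

A flavor-diagonal threshold need not be small if it occurs at tree level. We
add one vector-like pair of doublets $L',\bar L'$ that carries $\tau$ number.
Its only superpotential terms are
\begin{equation}
W=\bar L'\,(M_V L'+\Lambda L_\tau), \label{W}
\end{equation}
with $M_V$ and $\Lambda$ below $M_R$ but far above the weak scale. Both can be
made positive by rephasing. The combination $M_VL'+\Lambda L_\tau$ becomes
heavy, and the orthogonal combination $\ell_\tau$ is the observed doublet. In
the Yukawa coupling and in the neutrino mass operator we must therefore replace
\begin{equation}
L_\tau\to d\,\ell_\tau,\qquad d=M_V/\sqrt{M_V^2+\Lambda^2}.
\end{equation}
The charged-lepton mass matrix stays diagonal, and
\begin{equation}
M=D\,V\,{\rm diag}(\mu_1,\mu_2,\mu_3)\,V^TD,\qquad D={\rm diag}(1,1,d).
\label{model}
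\end{equation}
The running due to the $\tau$ Yukawa coupling has the same form, so we include
it in $d$. We take the sleptons to be universal. If the pair is completed to a
${\bf5}+\bar{\bf5}$ of $SU(5)$, with $b^c$ mixing in the same way, then
$b$--$\tau$ unification is preserved. The matrix $V$ is also unchanged, because
only a right-handed quark mass eigenstate is rescaled. Mixing with heavy
vector-like fermions was proposed as an origin of large lepton angles by Babu
and Barr \cite{babu}. Barr and Chen \cite{barr} used it to generate, and so to
relate, both mixing matrices. Here it supplies only the number $d$, and all
flavor violation comes from Eq.~(\ref{bc}).

To see what such a threshold can produce, take the more general matrix
$D={\rm diag}(\rho,1,d)$ with complex $\rho$ and $d$. Their phases account for
the rephasing of the charged leptons, and Eq.~(\ref{W}) corresponds to
$|\rho|=1$. Define
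\begin{equation}
z=\frac{V_{e3}}{V_{\mu3}}=\frac{V_{ub}}{V_{cb}},\qquad
w=\frac{V_{\mu3}}{d\,V_{\tau3}},\qquad a=\mu_3d^2V_{\tau3}^2 .
\end{equation}
The $\mu_3$ term of $M$ is exactly $a\,uu^T$ with $u=(\rho zw,\,w,\,1)^T$. It
gives large $\mu$--$\tau$ mixing when $|w|\sim1$, that is, when
$|d|\sim s^0_{23}$. In this regime the first two columns of $DV$ are
$(\rho c,-s,0)^T$ and $(\rho s,c,0)^T$, where $s=s^0_{12}$ and $c=c^0_{12}$, up
to terms of order $(s^0_{23})^2\sim10^{-3}$. Dropping these terms,
\begin{equation}
M=\begin{pmatrix}B&0\\0&0\end{pmatrix}+a\,uu^T,\qquad
B=\begin{pmatrix}\rho^2(c^2\mu_1+s^2\mu_2)&\rho\,sc\,(\mu_2-\mu_1)\\
\rho\,sc\,(\mu_2-\mu_1)&s^2\mu_1+c^2\mu_2\end{pmatrix}. \label{lim}
\end{equation}
This can be inverted. Let $M$ be any symmetric matrix with no zero in its third
column. That column fixes the rank-one term, and the remainder is $B$:
\begin{equation}
a=M_{\tau\tau},\quad w=\frac{M_{\mu\tau}}{M_{\tau\tau}},\quad
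\rho=\frac{M_{e\tau}}{z\,M_{\mu\tau}},\quad
B_{\alpha\beta}=M_{\alpha\beta}-\frac{M_{\alpha\tau}M_{\beta\tau}}{M_{\tau\tau}}.
\label{inv}
\end{equation}
Then $M$ has the form (\ref{lim}) if and only if
\begin{equation}
\rho^2B_{\mu\mu}-B_{ee}=2\rho\,B_{e\mu}\cot2\theta^0_{12}. \label{sum}
\end{equation}
Necessity follows by substitution. Conversely, if Eq.~(\ref{sum}) holds, all
three entries of $B$ are reproduced by
\begin{equation}
\mu_1=\frac{B_{ee}}{\rho^2}-\frac{s}{c}\,\frac{B_{e\mu}}{\rho},\qquad
\mu_2=B_{\mu\mu}+\frac{s}{c}\,\frac{B_{e\mu}}{\rho}. \label{mu}
\end{equation}
The sum rule (\ref{sum}) is unaffected by any diagonal rescaling of $M$. It is
thus a relation among the RG invariants studied in Ref.~\cite{kuo}. Together
with $|\rho|=1$ it imposes three real conditions on the nine low-energy
parameters. Real $\mu_i$ impose two more, which leaves four free parameters.

These four parameters suffice. To show this we return to Eq.~(\ref{model}) and
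make no expansion. The quantities $s_{12}=0.225$, $s_{13}/s_{23}=0.0892$ and
$\delta=65.7^\circ$ of the quark sector \cite{pdg} are practically independent
of the scale. The quark angle $s_{23}$ does run \cite{agar}, but by
Eq.~(\ref{lim}) a change in it is absorbed by $d$ and $\mu_3$ to an accuracy of
about $10^{-3}$. We therefore take
\begin{equation}
s^0_{12}=0.225,\quad s^0_{23}=0.036,\quad s^0_{13}=0.00321,\quad
\delta^0=65.7^\circ, \label{ckm}
\end{equation}
and choose
\begin{equation}
\mu_1=12.70\ {\rm meV},\quad\mu_2=-34.05\ {\rm meV},\quad
\mu_3=40.80\ {\rm eV},\quad d=0.0209 . \label{inp}
\end{equation}
The large $\mu_3$ is not the mass of a light state. It is the coefficient of a
dimension-five operator with scale
$(174\ {\rm GeV})^2/\mu_3\simeq7\times10^{11}$ GeV. Equation (\ref{model})
gives, in meV,
\begin{equation}
M=\begin{pmatrix}
10.055-0.315i&-8.303-4.298i&1.133-2.494i\\
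-8.303-4.298i&21.235+0.002i&30.702+0.001i\\
1.133-2.494i&30.702+0.001i&17.799
\end{pmatrix}.
\end{equation}
The entries of $H=MM^\dagger=U\,{\rm diag}(m_i^2)\,U^\dagger$ are, in meV$^2$,
\begin{align}
H_{ee}&=196.12,&H_{e\mu}&=-223.66-121.98i,\nonumber\\
H_{\mu\mu}&=1480.93,&H_{e\tau}&=-222.56-151.62i,\\
H_{\tau\tau}&=1266.89,&H_{\mu\tau}&=1199.71-25.51i.\nonumber
\end{align}
Using $\det H=(d^2\mu_1\mu_2\mu_3)^2$, the characteristic equation is
\begin{equation}
\lambda^3-2943.94\,\lambda^2+837694\,\lambda-5.93946\times10^7=0 .
\end{equation}
Its roots are $\lambda_i=m_i^2=117.44$, $191.97$ and $2634.53$. The mixing
parameters follow from the residues of $(\lambda-H)^{-1}$ and from the Jarlskog
identity:
\begin{equation}
|U_{\alpha i}|^2=\frac{\lambda_i^2-t_\alpha\lambda_i+n_\alpha}
{\prod_{j\ne i}(\lambda_i-\lambda_j)},\qquad
J=\frac{{\rm Im}(H_{e\mu}H_{\mu\tau}H_{\tau e})}
{\Delta m^2_{21}\Delta m^2_{31}\Delta m^2_{32}} . \label{mix}
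\end{equation}
Here $J=s_{12}c_{12}s_{23}c_{23}s_{13}c_{13}^2\sin\delta$, while $t_\alpha$ and
$n_\alpha$ are the trace and determinant of $H$ with row and column $\alpha$
removed. With $(t_e,n_e)=(2747.83,\,436226)$ and
$(t_\mu,n_\mu)=(1463.01,\,175935)$ we find
\begin{equation}
|U_{e3}|^2=0.0224,\quad|U_{e2}|^2=0.2990,\quad|U_{\mu3}|^2=0.5306,\quad
|U_{\mu1}|^2=0.0955,\quad J=-0.0215 .
\end{equation}
The first three numbers give the angles. The fourth then gives
$\cos\delta=-0.768$, and the fifth gives $\sin\delta=-0.640$. The squares of
these two add to one, which checks the arithmetic. The result is
\begin{align}
&\Delta m^2_{21}=7.45\times10^{-5}\ {\rm eV}^2,\qquad
\Delta m^2_{31}=2.517\times10^{-3}\ {\rm eV}^2,\nonumber\\
&\sin^2\theta_{12}=0.306,\quad\sin^2\theta_{13}=0.0224,\quad
\sin^2\theta_{23}=0.543,\quad\delta=220^\circ. \label{res}
\end{align}
Each of the six values lies in its $1\sigma$ interval for normal ordering, as
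shown in column I of Table~\ref{tab}. The four inputs (\ref{inp}) were adjusted
to the two splittings, $\theta_{12}$ and $\theta_{13}$. The values of
$\theta_{23}$, $\delta$, $m_1$ and $m_{\beta\beta}=|M_{ee}|$ are outputs.

The other two columns, evaluated in the same way, indicate how firm these
outputs are. In column II the $\mu_i$ are again real, but $s^0_{13}$ and
$\delta^0$ are each moved by about one standard deviation. The phase moves only
to $224^\circ$, whereas $\sin^2\theta_{23}$ falls to $0.50$. The octant is
therefore not predicted at the present precision of the quark data. This
matters because the second variant of Ref.~\cite{nufit} has the narrower
interval $\sin^2\theta_{23}=0.480^{+0.025}_{-0.015}$. It contains the value in
column II, while that in column I lies only within its $3\sigma$ range. Column
III shows that phases of at most $15^\circ$ in $\mu_1$ and $-\mu_2$ bring
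$\theta_{23}$ and $\delta$ to their best-fit values. In all three columns
$m_1\simeq11$--$12$ meV and $m_{\beta\beta}\simeq10$--$11$ meV.

These values of $m_{\beta\beta}$ are below the KamLAND-Zen limit of $28$--$122$
meV \cite{kz}, so the conflict found in Ref.~\cite{panchal} does not arise.
They are near the lower end of the projected LEGEND-1000 sensitivity of
$9$--$21$ meV \cite{giu}. The mass sum, $0.076$--$0.078$ eV, satisfies the DESI
limit of $0.128$ eV for evolving dark energy \cite{desi}. It exceeds the
$\Lambda$CDM limits of about $0.06$ eV given in the same paper, which are at or
below the smallest sum that oscillations allow.

We also note the limits of this construction. The reality of the $\mu_i$ refers
to the parametrization (\ref{par}), as in Refs.~\cite{agar,panchal}, and we
have not derived it from a symmetry. The negative sign of $\mu_2$ is a discrete
choice made in view of the data. We have compared with one-dimensional
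intervals rather than a joint likelihood, and we do not claim that this branch
of solutions is unique. Finally, the $\tau$ Yukawa coupling above the threshold
is $y_\tau/d\sim0.5/\cos\beta$. Hence $\tan\beta$ should not exceed about $3$,
in contrast to the large values needed for radiative magnification.
Supersymmetry plays no essential role in Eq.~(\ref{model}).

In summary, the identity (\ref{id}) shows that flavor-diagonal loop thresholds
cannot reconcile the original quasi-degenerate model of mixing unification with
oscillation data. One tree-level threshold in the $\tau$ doublet does reconcile
the hypothesis with these data. Starting from the full CKM matrix and three
real masses, it accounts for six oscillation parameters with four inputs. A
measurement of $\delta$ far from $220^\circ$, an inverted ordering, or a firm
limit $\sum m_i<0.07$ eV would exclude this solution.

\begin{table*}
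\caption{Solutions of Eq.~(\ref{model}) for $s^0_{12}=0.225$ and
$s^0_{23}=0.036$. The first six rows are high-scale and threshold inputs, and
the rest are weak-scale values. The last column gives the best fit and
$1\sigma$ errors of Ref.~\cite{nufit} (normal ordering, ATM-IC23).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 &I&II&III&NuFIT 7.0\\\hline
$s^0_{13}$&0.00321&0.00313&0.00321&\\
$\delta^0$&$65.7^\circ$&$67.2^\circ$&$65.7^\circ$&\\
$\mu_1$ (meV)&12.70&13.85&$12.80+3.36i$&\\
$\mu_2$ (meV)&$-34.05$&$-33.00$&$-29.50-5.86i$&\\
$\mu_3$ (eV)&40.80&37.70&33.85&\\
$d$&0.02090&0.02310&0.02534&\\\hline
$\Delta m^2_{21}$ ($10^{-5}$ eV$^2$)&7.45&7.46&7.45&$7.451^{+0.071}_{-0.069}$\\
$\Delta m^2_{31}$ ($10^{-3}$ eV$^2$)&2.517&2.515&2.513&$2.514\pm0.015$\\
$\sin^2\theta_{12}$&0.306&0.305&0.306&$0.3039^{+0.0054}_{-0.0055}$\\
$\sin^2\theta_{13}$&0.0224&0.0222&0.0222&$0.02240^{+0.00052}_{-0.00057}$\\
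$\sin^2\theta_{23}$&0.543&0.501&0.480&$0.480^{+0.076}_{-0.015}$\\
$\delta$ (degrees)&220&224&207&$207^{+24}_{-38}$\\
$m_1$ (meV)&10.84&12.04&11.62&\\
$m_2$ (meV)&13.86&14.81&14.47&\\
$m_3$ (meV)&51.33&51.57&51.46&\\
$m_{\beta\beta}$ (meV)&10.1&11.2&10.8&\\
$\sum m_i$ (meV)&76.0&78.4&77.5&
\end{tabular}
\end{ruledtabular}
\end{table*}

\end{document}
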